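\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Curves of singularities on rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which log terminal singularities a rational complex threefold can have along a given curve. All of them occur, except for four types that are forbidden along every curve of positive genus. In particular, a threefold with singularities of type $E_6$, $E_7$ or $E_8$ along such a curve is irrational, whatever its global geometry.
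\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\CC$, and varieties are irreducible.

\subsection{Statement of the main theorem}
Let $(\Sigma,0)$ be the germ of a normal surface singularity, and let $C$ be a smooth projective curve. We say that a threefold $X$ has \emph{singularities of type $\Sigma$ along $C$} if it contains a curve $B$, birational to $C$, such that
$$(X,B)\simeq(\Sigma\times\Delta,\,0\times\Delta)$$
analytically near every point of a dense Zariski open subset of $B$. Here $\Delta$ is a disc.

The germ $\Sigma$ is log terminal exactly when it is a quotient $\CC^2/G$ by a finite group \cite{KM}. A log terminal threefold has singularities of such a type along each curve in its singular locus \cite{Reid,GKKP}.

On a surface, rationality places no restriction on the types of log terminal singularities, because of the following classical fact.

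\begin{thm}[Castelnuovo]\label{thm:cast}
The surface $\CC^2/G$ is rational for every finite subgroup $G\subset\mathrm{GL}_2(\CC)$.
\end{thm}

In dimension three, unirationality no longer implies rationality. The classical obstructions \cite{IM,CG,AM} are global invariants. The one that concerns us is the intermediate Jacobian.

\begin{thm}[Clemens--Griffiths \cite{CG}]\label{thm:CG}
The intermediate Jacobian of a smooth projective rational threefold is isomorphic, as a principally polarized abelian variety, to a product of Jacobians of curves.
\end{thm}

It is natural to ask whether a mild singularity can obstruct rationality by itself. We do not know a printed source for the question. For related work on the local rings of rational surfaces, see \cite{MK}.

\begin{question}\label{q}
Given a log terminal germ $\Sigma$ and a curve $C$, is there a rational threefold with singularities of type $\Sigma$ along $C$?
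\end{question}

For $C=\PP^1$ one can take $\CC^2/G\times\A^1$, by Theorem \ref{thm:cast}. The answer is also positive when $\Sigma$ is sandwiched in the sense of Spivakovsky \cite{Spi}, that is, when it lies on a normal blow-up of a smooth surface. This covers the singularities $A_n$, but not $D_n$ or $E_n$.

We call $\Sigma$ \emph{exceptional} if it is one of the Du Val singularities $E_6$, $E_7$, $E_8$, or the singularity
$$I_7=\CC^2/(\mu_7\times 2I).$$
Here $\mu_7$ acts by scalars and $2I\subset\mathrm{SL}_2(\CC)$ is the binary icosahedral group. Our main theorem answers Question \ref{q} completely.

\begin{thm}\label{thm:1}
Let $\Sigma$ be a log terminal surface singularity, and let $C$ be a smooth projective curve of positive genus. There is a rational threefold with singularities of type $\Sigma$ along $C$ if and only if $\Sigma$ is not exceptional.
\end{thm}

Nothing is assumed about the threefold away from the generic point of the curve, or about the monodromy along the curve. For canonical singularities the theorem reads as follows.

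\begin{cor}\label{cor}
A threefold with singularities of type $E_6$, $E_7$ or $E_8$ along a curve of positive genus is irrational. Each type $A_n$ or $D_n$ occurs along every curve on some rational threefold. \qed
\end{cor}

We make no claim about stable rationality, isolated singularities, or varieties of higher dimension.

\subsection{Applications of Theorem \ref{thm:1} and Corollary \ref{cor}}
We give three applications. The first also shows that the obstruction does not come from a failure of rational connectedness.

\medskip
\noindent\textbf{Example 1: hypersurfaces}

\medskip
Let $f\in\CC[u,v]$ have an irreducible factor of multiplicity one that defines a curve of positive geometric genus. At a general point of this curve $f$ is a local coordinate, so Corollary \ref{cor} applies.

\begin{cor}\label{cor:hyp}
The following hypersurfaces in $\A^4$ are irrational:
$$x^2+y^3+f^4=0,\qquad x^2+y^3+yf^3=0,\qquad x^2+y^3+f^5=0.$$
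\end{cor}

For suitable $f$ they are rationally connected. The following changes of variables are birational.
$$
\begin{array}{c|c|c|c}
 & t & w & \text{new equation}\\ \hline
E_6 & x/f^2 & y/f & w^3=-(1+t^2)f\\
E_7 & y^2/f^3 & fy/x & (1+t)^2w^4=tf\\
E_8 & x^2/f^5 & fy/x & t^3w^6=(1+t)^2f
\end{array}
$$
To invert them, use $y=-(1+t)fw^2$ in the second row and $x=-(1+t)f^3/(tw^3)$ in the third.

In the first row, let $f$ define a smooth projective cubic. In the other two, let $f=u^2+q(v)$ with $q$ separable of degree $4$ and $3$, respectively. The new equations define open subsets of del Pezzo surfaces of degrees $3$, $2$ and $1$ over $\CC(t)$. The three threefolds are therefore rationally connected \cite{GHS}. The first is even unirational, because a smooth cubic surface over $\CC(t)$ has a rational point and hence is unirational \cite{Kol}.

The type $I_7$ occurs on a birational model of the first threefold; see \S\ref{ss:constr}. Thus all four exceptional types occur along elliptic curves on rationally connected threefolds.

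\medskip
\noindent\textbf{Example 2: elliptic threefolds}

\medskip
Let $X\to S$ be an elliptic fibration with a section over a smooth surface. To each curve in $S$ one attaches the Kodaira type of the fibration at its generic point.

\begin{cor}\label{cor:ell}
If $X$ is rational, then every curve in $S$ of Kodaira type $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$ is rational.
\end{cor}

\begin{proof}
Take a Weierstrass model that is minimal at the generic point of the given curve. It has singularities of type $E_6$, $E_7$ or $E_8$ along a curve birational to the given one. Apply Corollary \ref{cor}.
\end{proof}

\noindent\textbf{Example 3: limits of rational threefolds}

\medskip
Consider a flat projective family of threefolds over a smooth pointed curve $(T,0)$, with $X_t$ rational for $t\ne0$. If $X_0$ is a log terminal variety, then it is rational. This follows from theorems of de Fernex--Fusi \cite{dFF} and Hacon--McKernan \cite{HM}; see \cite{Tot}. Theorem \ref{thm:1} therefore restricts, for instance, the log terminal degenerations of $\PP^3$.

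\begin{cor}
A log terminal limit $X_0$ as above has singularities of exceptional type only along rational curves. \qed
\end{cor}

\subsection{Ideas from Hodge theory and lattices}
Resolving the singularities along $C$ produces a configuration of ruled surfaces. Each of them maps $H^1(C,\Z)$ to the third cohomology of a smooth projective model, and each $(-2)$-curve of the configuration gives a reflection of the intermediate Jacobian. Such Weyl group actions are familiar from the study of Calabi--Yau threefolds \cite{Sze,DDP}. They need not come from automorphisms of the threefold.

If the threefold is rational, these reflections act on a product of Jacobians, and Torelli's theorem constrains them. Using automorphisms and Torelli's theorem in this way goes back to Beauville; see \cite{Bea} and also \cite{Zar}. We show that a $D_4$ configuration must sit in the product exactly as the lattice $D_4$ sits in $\Z^4$. Two of its three outer roots are then congruent modulo $2$, which is impossible for the exceptional singularities.

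This last step is the counterpart of a lattice embedding argument used with Donaldson's theorem in four-dimensional topology. The same four singularities appear there, in work of Lecuona--Lisca \cite{LL} and Choe--Park \cite{CP} on definite four-manifolds bounded by spherical three-manifolds.

\subsection{Notation}
The \emph{weight} of a curve on a smooth surface is minus its self-intersection. The \emph{graph} of $\Sigma$ is the weighted dual graph of its minimal resolution. A \emph{fork} is a tree made of a central vertex and three chains, called its \emph{arms}. We write an arm as $[w_1,\dots,w_r]$, listing the weights from the centre outwards.

\section{Preliminaries}

\noindent From now on $C$ has positive genus, and cohomology has integral coefficients unless stated otherwise.

\subsection{Quotient singularities}\label{ss:quot}
We use the following results of Brieskorn \cite{Bri}. The exceptional divisor of the minimal resolution of a quotient singularity is a simple normal crossing tree of smooth rational curves, all of weight at least $2$. The graph determines the analytic germ. It is either a chain, or a fork whose arms have determinants
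$$(2,2,n),\quad(2,3,3),\quad(2,3,4)\quad\text{or}\quad(2,3,5).$$
In particular, every such fork has an arm $[2]$. The exceptional singularities have central weight $2$ and the following arms:
\begin{equation}\label{eq:list}
\begin{array}{llll}
E_6: & [2], & [2,2], & [2,2];\\
E_7: & [2], & [2,2], & [2,2,2];\\
E_8: & [2], & [2,2], & [2,2,2,2];\\
I_7: & [2], & [2,2], & [2,3].
\end{array}
\end{equation}

Call an arm \emph{bad} if it has length at least two and its first weight is $2$. The bad arms of determinant at most $5$ are those in the last column of \eqref{eq:list}. Their determinants are $3$, $4$, $5$ and $5$. We obtain the following description.

\begin{lem}\label{lem:exc}
A log terminal singularity is exceptional if and only if its graph is a fork with central weight $2$ and two bad arms. \qed
\end{lem}

We shall prove Theorem \ref{thm:1} in a more precise form.

\begin{thm}\label{thm:2}
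Let $\Sigma$ and $C$ be as in Theorem \ref{thm:1}. The following are equivalent:
\begin{enumerate}
\item $\Sigma$ is not exceptional;
\item $\Sigma$ is the germ at some point of a normal projective surface $S$ that has a morphism $S\to\PP^1$ with generic fibre a projective line;
\item some rational threefold has singularities of type $\Sigma$ along $C$.
\end{enumerate}
\end{thm}

\subsection{Polarized lattices}
By a \emph{polarized lattice} we mean a torsion-free integral Hodge structure of type $\{(1,0),(0,1)\}$ with a unimodular polarization $\psi$. Equivalently, it is a principally polarized abelian variety. Morphisms are morphisms of Hodge structures. An \emph{isometry} is an isomorphism that preserves $\psi$.

By unimodularity, every morphism $a\colon M\to H$ has an adjoint morphism $a^\dagger\colon H\to M$, defined by
$$\psi_H(ax,h)=\psi_M(x,a^\dagger h).$$
The Riemann relations give $\tr(a^\dagger a)>0$ whenever $a\ne0$.

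For a smooth projective curve $\Gamma$, the group $H^1(\Gamma)$ is a polarized lattice with $\psi(x,y)=\int_\Gamma x\cup y$. For a finite map $\pi$ of curves, the adjoint of $\pi^*$ is $\pi_*$. For a smooth projective rational threefold $Y$, the group $H^3(Y)$ is a polarized lattice after a Tate twist, with
$$\psi(x,y)=-\int_Yx\cup y.$$
Theorem \ref{thm:CG} says that it is isometric to an orthogonal sum
\begin{equation}\label{eq:sum}
H=\bigoplus_{k\in I}H_k,\qquad H_k=H^1(\Gamma_k),
\end{equation}
where $I$ is finite and the $\Gamma_k$ are curves of positive genus. We need three classical facts about such sums.

\begin{thm}[{\cite[\S3]{CG}, \cite[Th.~12.1]{Mil}}]\label{thm:facts}
Let $\Gamma$ be a smooth projective curve of positive genus.
\begin{enumerate}
\item[(a)] $H^1(\Gamma)$ is not the orthogonal sum of two nonzero polarized lattices.
\item[(b)] Every isometry of \eqref{eq:sum} onto itself permutes the sublattices $H_k$.
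\item[(c)] If $\Gamma$ has genus at least two, then $\Aut(\Gamma)$ acts faithfully on $H^1(\Gamma)$, and every isometry of $H^1(\Gamma)$ is $\pm\gamma^*$ for some $\gamma\in\Aut(\Gamma)$.
\end{enumerate}
\end{thm}

\subsection{Ruled surfaces over the singular curve}\label{ss:ruled}
Let $X$ be a rational threefold with singularities of type $\Sigma$ along $C$. Assume that $\Sigma$ is log terminal and that its graph is a fork. Let $B\subset X$ be the curve in the definition.

Shrink $X$ around the generic point of $B$, so that $X$ is normal and affine, $B$ is smooth and is the singular locus of $X$, and some regular function $t$ on $X$ is \'etale on $B$. By the implicit function theorem, the fibre of $t$ through a general point of $B$ has germ $\Sigma$ at that point.

The generic fibre of $t$ is a normal surface over $\CC(t)$. Take its minimal resolution and spread it out over a small enough open subset of the $t$-line. This gives a smooth threefold $X'$, birational to $X$, on which the fibres of $t$ are the minimal resolutions of the corresponding fibres of $X$. After shrinking again, the exceptional locus is a family over $B$ of configurations with the graph of $\Sigma$, and all its strata are smooth over $B$.

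Monodromy acts on the graph and fixes the centre. So it preserves the distance to the centre, and two vertices in one orbit are never adjacent. Each orbit $i$ therefore gives a smooth prime divisor $D_i^\circ\subset X'$, which is a $\PP^1$-bundle over a connected finite \'etale cover of $B$. Let $C_i$ be the smooth projective model of this cover, and let $w_i$ be the weight of the vertices in the orbit.

Call $j$ a \emph{child} of $i$ if the vertices of $j$ are adjacent to vertices of $i$ and lie farther from the centre. In that case $D_i^\circ$ and $D_j^\circ$ meet transversally along a section of the ruling of $D_j^\circ$. This section defines a map $\pi_{ij}\colon C_j\to C_i$ over $C$. All other pairs of divisors are disjoint.

Choose a smooth projective compactification $Y$ of $X'$ in which the closures $D_i$ of the $D_i^\circ$ form a simple normal crossing divisor. Since $C_i$ has positive genus, the ruling extends to a morphism $\rho_i\colon D_i\to C_i$. With $\iota_i\colon D_i\to Y$ the inclusion, we obtain morphisms of polarized lattices
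$$a_i=\iota_{i*}\rho_i^*\colon H^1(C_i)\longrightarrow H^3(Y).$$

\begin{lem}\label{lem:gram}
We have $a_i^\dagger a_i=w_i$. If $j$ is a child of $i$, then
$$a_j^\dagger a_i=-\pi_{ij}^*,\qquad a_i^\dagger a_j=-\pi_{ij*}.$$
For all other pairs $i\ne j$ we have $a_i^\dagger a_j=0$.
\end{lem}

\begin{proof}
The normal bundle $N$ of $D_i$ has degree $-w_i$ on a general fibre of $\rho_i$, as one sees by restricting to a fibre of $t$. The self-intersection formula gives
$$\int_Ya_ix\cup a_iy=\int_{D_i}\rho_i^*(x\cup y)\cup c_1(N)=-w_i\int_{C_i}x\cup y.$$
For $i\ne j$, transversality gives
$$\int_Ya_ix\cup a_jy=\int_{D_i\cap D_j}\rho_i^*x\cup\rho_j^*y.$$
The ruling of $D_i^\circ$ is proper, so $D_i\setminus D_i^\circ$ is a finite union of fibres of $\rho_i$. Hence the components of $D_i\cap D_j$ outside $X'$ contribute zero. If $j$ is a child of $i$, the one remaining component contributes $\int_{C_j}\pi_{ij}^*x\cup y$. If neither orbit is a child of the other, no component remains.
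\end{proof}

\section{Proof of the main theorem}

\noindent We first construct the rational threefolds of Theorem \ref{thm:2}, and then prove the obstruction.

\subsection{Proof of (1) \texorpdfstring{$\Rightarrow$}{=>} (2) \texorpdfstring{$\Rightarrow$}{=>} (3)}\label{ss:constr}
Assume (1). We build the graph of $\Sigma$ inside one fibre of a blow-up of $\PP^1\times\PP^1\to\PP^1$. Unused components of the fibre are ignored. Two operations are available.
\begin{itemize}
\item We can raise the weight of a curve by any amount, by blowing up general points on it.
\item We can attach to a curve any chain with weights at least $2$, at the cost of raising the weight of that curve by one. To do so, blow up a general point of the curve, then a general point of the new exceptional curve, and so on. Then raise the weights of the new curves as needed.
\end{itemize}
This already produces every chain.

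Suppose that the graph is a fork with central weight $b$ and arms $[2]$, $P$, $Q$. Blow up a point of a fibre, and then blow up the node of the resulting fibre. We get a chain $A,Z,A'$ of weights $2,1,2$. Take $Z$ as the centre and $A'$ as the arm $[2]$.

If $b\ge3$, attach both $P$ and $Q$ to $Z$, and raise the weight of $Z$ from $3$ to $b$.

If $b=2$, we may assume by Lemma \ref{lem:exc} that $P$ is not bad. Attach $Q$ to $Z$, which now has weight $2$, and take $A$ as the first curve of $P$. If $P$ has length one, raise the weight of $A$ as needed. Otherwise the first weight of $P$ is at least $3$. We can then attach the rest of $P$ to $A$ and raise the weight of $A$ as needed.

In every case we have a configuration of smooth rational curves with the graph of $\Sigma$. It is the graph of a rational singularity, so by Artin's criterion \cite{Art} it contracts to a point $s$ of a normal projective surface $S$. The germ $(S,s)$ is isomorphic to $\Sigma$ by \S\ref{ss:quot}. The fibration descends to $S$, which proves (2).

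Now assume (2), and let the singular point $s$ lie over $0\in\A^1\subset\PP^1$. Choose an irreducible $f\in\CC[u,v]$ whose zero set is birational to $C$. Using $f\colon\A^2\to\A^1\subset\PP^1$, form
\begin{equation}\label{eq:product}
X=S\times_{\PP^1}\A^2.
\end{equation}
The map $X\to\A^2$ is flat, and its generic fibre is the projective line over $\CC(u,v)$. Thus $X$ is a rational threefold. At a smooth point $p$ of $\{f=0\}$ the map $f$ is a submersion, so the germ of $X$ at $(s,p)$ is $\Sigma\times\Delta$. This proves (3). \qed

\medskip
The fibre product also gives the model promised in Example 1. Resolve the surface $x^2+y^3+z^4=0$, blow up a general point on the last curve of one long arm, and contract the six original curves. By \eqref{eq:list}, the new surface has a singularity $I_7$ over $z=0$. Its base change by $z=f(u,v)$ is birational to the first hypersurface of Corollary \ref{cor:hyp}.

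\subsection{Proof of (3) \texorpdfstring{$\Rightarrow$}{=>} (1)}
Put $M=H^1(C)$. The main step is a statement about products of Jacobians.

\begin{prop}\label{prop:D4}
Let $H$ be as in \eqref{eq:sum}. Let $\alpha_0,\dots,\alpha_3\colon M\to H$ be morphisms such that $(\alpha_i^\dagger\alpha_j)$ is the Cartan matrix of $D_4$ with central vertex $0$. That is, $\alpha_i^\dagger\alpha_i=2$ for all $i$, and
$$\alpha_0^\dagger\alpha_i=-1,\qquad\alpha_i^\dagger\alpha_j=0\qquad\text{for distinct }i,j\in\{1,2,3\}.$$
Then $\alpha_i-\alpha_j\in2\Hom(M,H)$ for some distinct $i,j\in\{1,2,3\}$.
\end{prop}

\begin{proof}
Put $s_i=1-\alpha_i\alpha_i^\dagger$. We have $s_i^\dagger=s_i$ and $s_i^2=1$, so $s_i$ is an isometry of $H$. Let $W$ be the group generated by the $s_i$.

Let $V$ be the rational span of the root system $D_4$, with simple roots $r_0,\dots,r_3$. The map
\begin{equation}\label{eq:embed}
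V\otimes M_\Q\longrightarrow H_\Q,\qquad r_i\otimes x\longmapsto\alpha_ix
\end{equation}
preserves the bilinear forms, and the form on its source is nondegenerate. It is therefore injective, and its image is an orthogonal direct summand of $H_\Q$. On the image, $s_i$ acts through the reflection of $V$ in $r_i$. On the orthogonal complement it acts trivially.

So $W$ is the Weyl group of $D_4$, and $H_\Q$ is a sum of copies of $V$ and of the trivial representation. By Theorem \ref{thm:facts}(b), the group $W$ acts on the index set $I$.

\medskip
\noindent\emph{Step 1: the action of $W$ on $I$ is nontrivial.}
Suppose that $W$ preserves every $H_k$. Then for one of the curves $\Gamma=\Gamma_k$ we have
$$H^1(\Gamma,\Q)\simeq V^{\oplus m}\oplus\Q^{\oplus c}\qquad\text{with }m\ge1.$$
The genus of $\Gamma$ is at least two, $c$ is even, and $W$ acts faithfully on $H^1(\Gamma)$.

Let $W^+\subset W$ be the subgroup of determinant one on $V$. It is the commutator subgroup, since the simple reflections are conjugate to one another. By Theorem \ref{thm:facts}(c), commutators of isometries come from automorphisms of $\Gamma$. Hence $W^+$ acts faithfully on $\Gamma$, inducing the given action on cohomology.

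The element $s_0s_1\in W^+$ has order three and has trace $1$ on $V$. By the Lefschetz formula it has $2-m-c$ fixed points on $\Gamma$. This number is nonnegative and $c$ is even, so $c=0$. The element $-1_V\in W^+$ therefore acts as $-1$ on $H^1(\Gamma)$. It is a hyperelliptic involution, and $W^+/\{\pm1\}$ embeds in $\mathrm{PGL}_2(\CC)$.

Write $W$ as the group of signed $4\times4$ permutation matrices with an even number of minus signs. Then $W^+$ contains
$$\operatorname{diag}(-1,-1,1,1),\qquad\operatorname{diag}(-1,1,-1,1),\qquad(12)(34).$$
Modulo $\pm1$, these generate $(\Z/2)^3$. But $\mathrm{PGL}_2(\CC)$ has no such subgroup, a contradiction.

\medskip
\noindent\emph{Step 2: each $\alpha_i$ has exactly two nonzero components, and both are isometries.}
The $s_i$ are conjugate in $W$, so by Step 1 each of them moves some index. Fix $i$, write $s=s_i$ and $\alpha=\alpha_i$, and choose $k\ne l$ with $sH_k=H_l$. For $n\in I$, let $u_n\colon M\to H_n$ be the component of $\alpha$.

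Since $\alpha\alpha^\dagger=1-s$ and $sH_k$ is orthogonal to $H_k$, we have $u_ku_k^\dagger=1$ on $H_k$. Thus $u_k^\dagger$ embeds $H_k$ in $M$ and preserves the forms. Its image is unimodular, hence an orthogonal summand. By Theorem \ref{thm:facts}(a) the image is all of $M$, so $u_k$ is an isometry. The same holds for $u_l$. Now
$$2=\alpha^\dagger\alpha=2+\sum_{n\ne k,l}u_n^\dagger u_n,$$
and taking traces gives $u_n=0$ for $n\ne k,l$.

We call $\{k,l\}$ the \emph{support} of $\alpha$. The reflection $s$ acts on $I$ as the transposition $\bar s=(k\,l)$.

\medskip
\noindent\emph{Step 3: the congruence.}
Let $\{k,l\}$ be the support of $\alpha_0$. We claim that no other $\alpha_i$ has this support. Suppose, say, that $\bar s_1=\bar s_0$. For $j=2,3$, the involution $\bar s_j$ commutes with $\bar s_1=\bar s_0$, and $(\bar s_0\bar s_j)^3=1$. Hence $\bar s_j=\bar s_0$. The image of \eqref{eq:embed} then lies in $(H_k\oplus H_l)_\Q\simeq M_\Q^{\oplus2}$, which is impossible because $\dim V=4$.

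Since $\alpha_0^\dagger\alpha_i\ne0$ for $i=1,2,3$, the support of each such $\alpha_i$ contains exactly one of $k$ and $l$. Two of these supports, say those of $\alpha_i$ and $\alpha_j$, contain the same one, say $k$. Let $u\colon M\to H_k$ be the component of $\alpha_0$. The relations $\alpha_0^\dagger\alpha_i=\alpha_0^\dagger\alpha_j=-1$ give
$$\alpha_i=-u+v_i,\qquad\alpha_j=-u+v_j,$$
where $v_i$ and $v_j$ are isometries onto summands other than $H_k$ and $H_l$. From $\alpha_i^\dagger\alpha_j=0$ we get $v_i^\dagger v_j=-1$. So $v_i$ and $v_j$ have the same target, and $v_j=-v_i$. Therefore $\alpha_i-\alpha_j=2v_i$.
\end{proof}

Now suppose that a rational threefold has singularities of an exceptional type $\Sigma$ along $C$. Let $Y$ be as in \S\ref{ss:ruled}, and put $H=H^3(Y)$. By Theorem \ref{thm:CG}, Proposition \ref{prop:D4} applies to $H$. Among the graphs \eqref{eq:list}, only that of $E_6$ has a nontrivial automorphism. So there are two cases.

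\medskip
\noindent\emph{Case 1: the monodromy is trivial.}
Every curve $C_i$ equals $C$, and each vertex of the graph gives a morphism $M\to H$. Let $\alpha_0$ belong to the centre and $\alpha_1$ to the arm $[2]$. Let $\alpha_2,\alpha_3$ belong to the first vertices of the two bad arms, and $\beta_2,\beta_3$ to their second vertices.

By Lemma \ref{lem:gram}, the $\alpha_i$ satisfy the hypothesis of Proposition \ref{prop:D4}. The same lemma gives
$$\beta_2^\dagger(\alpha_1-\alpha_2)=1,\qquad\beta_3^\dagger(\alpha_1-\alpha_3)=1,\qquad\beta_3^\dagger(\alpha_2-\alpha_3)=1.$$
Since $M\ne0$, none of the three differences is divisible by $2$. This contradicts the proposition.

\medskip
\noindent\emph{Case 2: $\Sigma=E_6$, and the monodromy exchanges the two long arms.}
Let $\pi\colon C'\to C$ be the corresponding double cover, which may be ramified. There are four orbits of vertices. The short arm and the centre give morphisms $e,z\colon M\to H$. The first and second vertices of the long arms give morphisms $p,q\colon H^1(C')\to H$. By Lemma \ref{lem:gram},
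\begin{gather*}
e^\dagger e=2,\qquad z^\dagger z=2,\qquad p^\dagger p=2,\qquad q^\dagger q=2,\\
e^\dagger z=-1,\qquad p^\dagger z=-\pi^*,\qquad q^\dagger p=-1,\\
p^\dagger e=0,\qquad q^\dagger e=0,\qquad q^\dagger z=0.
\end{gather*}
As $\pi_*\pi^*=2$, the four morphisms $e,z,p\pi^*,q\pi^*$ from $M$ to $H$ have Gram matrix
$$\begin{pmatrix}2&-1&0&0\\-1&2&-2&0\\0&-2&4&-2\\0&0&-2&4\end{pmatrix}.$$
It follows that
$$\alpha_0=e,\qquad\alpha_1=z,\qquad\alpha_2=z+p\pi^*,\qquad\alpha_3=z+p\pi^*+q\pi^*$$
satisfy the hypothesis of Proposition \ref{prop:D4}. We compute
$$q^\dagger(\alpha_1-\alpha_2)=\pi^*,\qquad p^\dagger(\alpha_1-\alpha_3)=-\pi^*,\qquad p^\dagger(\alpha_2-\alpha_3)=\pi^*.$$
By the proposition, $\pi^*\colon H^1(C)\to H^1(C')$ is divisible by $2$. Dually, the image of $H_1(C')\to H_1(C)$ lies in $2H_1(C)$, which has index at least $4$.

On the other hand, this image has index at most $2$. Indeed, after removing the branch points, the image of the fundamental group of the cover has index $2$. This contradiction finishes the proof of Theorem \ref{thm:2}, and hence of Theorem \ref{thm:1}. \qed

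\subsection{The intermediate Jacobian in type \texorpdfstring{$D$}{D}}
Singularities of type $D_n$ do occur on rational threefolds, but the argument above still restricts the intermediate Jacobian.

\begin{cor}
Let $X$ be a rational threefold with singularities of type $D_n$, $n\ge4$, along $C$, with trivial monodromy on the graph. Let $Y$ be as in \S\ref{ss:ruled}. Then $J(C)^n$, with the product polarization, is a direct factor of the principally polarized intermediate Jacobian of $Y$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:gram}, the vertices give morphisms $a_1,\dots,a_n\colon M\to H^3(Y)$ whose Gram matrix is the Cartan matrix of $D_n$. As in the proof of Proposition \ref{prop:D4}, the reflections $1-a_ia_i^\dagger$ generate the Weyl group of $D_n$, so they are all conjugate.

Step 1, applied to the subgraph $D_4$, shows that they act nontrivially on the set of summands in \eqref{eq:sum}. By Step 2, the image of each $a_i$ lies in a sum of summands isometric to $M$. These images together span a subgroup of rank $n\cdot\operatorname{rank}M$. So at least $n$ summands are isometric to $M$.
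\end{proof}

\end{document}
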